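\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\f}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\toop}{\stackrel{\P}{\longrightarrow}}
\newcommand{\stab}{\stackrel{\mathcal L-s}{\longrightarrow}}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{An asymptotic expansion for power variations of\\ semimartingale driven moving averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the power variation of $k$th order increments of a moving average whose kernel behaves like $t^\alpha$ at the origin. The driver is a locally $\beta$-stable semimartingale, $\beta\in(0,2]$, with a stochastic volatility that may depend on the driver and jump with it. This includes L\'evy semi-stationary processes and stochastic Volterra equations with jumps. In the ergodic regime we expand the power variation into the integrated volatility, two explicit compensated sums over the jumps of the driver, and a remainder. For It\^o semimartingale volatility the remainder satisfies a stable central limit theorem at rate $\sqrt n$ whenever $H=\alpha+1/\beta<k-1/(2\beta)$. This boundary is sharp, and for $\beta=2$, $k=1$ it is the Breuer--Major condition $H<3/4$. We also obtain the second order limit theory in the whole ergodic regime, apart from critical values. In particular, the skewed stable limit known for constant volatility is a limit in probability, and a Gaussian fluctuation can be found beneath it.

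\medskip
{\it Key words}: Power variation, L\'evy semi-stationary processes, stochastic Volterra equations, long memory, stable convergence, high frequency data.

\medskip
{\it AMS 2020 subject classifications.} Primary 60F05, 60G22; secondary 60G48, 60G52, 60H05.
\end{abstract}

\section{Introduction and main results}

Power variations are the basic tool for reading the small scale structure of a process from high frequency data. For It\^o semimartingales their fluctuations are understood under stochastic volatility, for Brownian as well as pure jump drivers \cite{JP,TT11}. For Brownian semi-stationary processes we refer to \cite{BCP}, and to \cite{Chong,CDM} for smooth or quadratic functionals under semimartingale volatility. Much less is known when jumps and memory occur together.

Basse-O'Connor, Lachi\`eze-Rey and Podolskij \cite{BLP} considered L\'evy driven moving averages with a kernel $g(t)\sim t^\alpha$, $\alpha>0$, and found three first order regimes. In the ergodic regime they also described the fluctuations, for a symmetric $\beta$-stable driver and powers $p<\beta/2$. With $H=\alpha+1/\beta$, the limit law is Gaussian for $H<k-1/\beta$ and skewed stable for $H>k-1/\beta$. They presented their work as a step towards models with stochastic volatility. The first order theory of such models was obtained in \cite{BHP18}, where the rates of convergence are left as a conjecture. The later fluctuation results that we know of, such as \cite{BHP19,MOP,MP,SS}, assume constant volatility and identify the law of the leading fluctuation. They also leave a discrepancy, noted in \cite{MOP,MP}: as $\beta\to2$, the boundary $k-1/\beta$ does not approach the Gaussian boundary $k-1/4$ of Breuer and Major \cite{BM}.

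We prove an expansion which yields the second order theory under stochastic volatility, continues past the leading fluctuation, and explains this discrepancy. Fix $\beta\in(0,2]$, an integer $k\ge1$ and $t_0\le0$. On a filtered probability space $(\Omega,\f,(\f_t)_{t\ge t_0},\P)$ satisfying the usual conditions, let
\begin{equation}\label{X}
X_t=\xi_t+\int_{t_0}^t g(t-s)\,dZ_s,\qquad t\in[0,1].
\end{equation}
Here $\xi$ is an $\f_0$-measurable process with paths in $C^k([0,1])$, which represents the remote past. We consider
\[
\Delta^n_{i,k}X=\sum_{l=0}^k(-1)^l\binom kl X_{(i-l)/n},\qquad
V(p;k)^n_t=\sum_{i=k}^{\lfloor nt\rfloor}|\Delta_{i,k}^nX|^p .
\]
For $a\in(0,2)$ let $\nu_a(dx)=C_a|x|^{-1-a}dx$ be normalised so that
\begin{equation}\label{four}
|y|^a=\int_\R(1-\cos xy)\,\nu_a(dx).
\end{equation}
We put $\nu_2=0$ and $\nu=\nu_\beta$, and write $L$ for a L\'evy process with $\E[e^{\mathrm iuL_1}]=e^{-|u|^\beta}$.

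\medskip\noindent\textbf{Assumption (A):} The function $g$ vanishes on $(-\infty,0]$ and belongs to $C^k((0,\infty))$. For some $\eta_0$ with $\eta_0(1\wedge\beta)>1/2$,
\[
\Big|\frac{d^l}{dt^l}\big(g(t)-t^\alpha\big)\Big|\le Kt^{\alpha+\eta_0-l},\qquad 0\le l\le k,\quad 0<t\le1-t_0 .
\]

\noindent\textbf{Assumption (B):} The process $Z$ is a semimartingale of the form
\[
Z_t=Z^c_t+\P\text{-}\lim_{\eps\downarrow0}\sum_{t_0<s\le t}\Delta Z_s\1_{\{|\Delta Z_s|>\eps\}},
\]
and its jump measure $\mu$ has compensator $F_t(dx)\,dt$. There is a positive adapted c\`adl\`ag process $c$ with the following properties. If $\beta<2$ then $Z^c=0$, and if $\beta=2$ then $Z^c$ is a continuous local martingale with $d\langle Z^c\rangle_t=2c_t\,dt$. There are $\eta\in(1/2,1]$ and stopping times $\tau_m$ with $\P(\tau_m>1)\to1$ such that, for $t<\tau_m$,
\begin{equation}\label{B}
\int_\R\big(1\wedge|x|^{\beta/2}\big)\,|F_t-c_t\nu|(dx)\le K,\qquad c_t=\varphi(M_t+A_t).
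\end{equation}
Here $\varphi\in C^2_b(\R^d)$ has a positive infimum, $M$ is a square integrable martingale with $d\,\mathrm{tr}\langle M\rangle_t\le K\,dt$, and $A$ is continuous and adapted with $\|A_t-A_s\|_{L^2}\le K|t-s|^\eta$. The objects $K,\varphi,M,A$ may depend on $m$.

\medskip
Nothing is assumed about the dependence between $c$ and $Z$. The main example is $dZ_t=\sigma_{t-}dL_t$ with $c=|\sigma|^\beta$, and $\eta=1$ when $\sigma$ is an It\^o semimartingale (see Section \ref{sec3}). Throughout the paper we work in the ergodic regime
\begin{equation}\label{range}
0<p<\beta,\qquad -\frac1{\beta\vee2p}<\alpha<k-\frac1\beta,\qquad \alpha\notin\{0,1,2,\dots\},
\end{equation}
and we set
\[
H=\alpha+\frac1\beta,\qquad q=\frac1{k-\alpha}\in(0,\beta),\qquad \gamma=\frac\beta q=1+\beta(k-H).
\]
For $p\le\beta/2$ the inequalities on $\alpha$ allow the full range $0<H<k$. We exclude the critical cases: $p=q$ is allowed only when $p<\beta/2$, and for $\beta<2$ we require $p,q\neq\beta/2$.

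Write $y_+^\alpha=y^\alpha\1_{\{y>0\}}$ and $k_\alpha=\alpha(\alpha-1)\cdots(\alpha-k+1)$, and define
\[
h(t)=\sum_{l=0}^k(-1)^l\binom kl(t-l)_+^\alpha,\quad w(t)=\int_0^t|h(s)|^\beta ds,\quad \bar w=w(\infty),\quad m_p=\E[|L_{\bar w}|^p].
\]
For $p\ne q$ and $v\in[0,1)$ let
\begin{gather*}
\kappa=\frac{qC_p}{\beta C_q}\,|k_\alpha|^q\,\Gamma\Big(\frac{q-p}\beta\Big)\bar w^{(p-q)/\beta},\\
\Lambda(v)=\lim_{J\to\infty}\Big(\sum_{j=1}^J|h(j-v)|^p-\frac{q|k_\alpha|^p}{q-p}J^{1-p/q}\Big).
\end{gather*}
The compensated sum of a random function $\phi(s,x)$ over the jumps of $Z$ is
\[
\cS_t[\phi]=\P\text{-}\lim_{\eps\downarrow0}\Big(\sum_{0<s\le t}\phi(s,\Delta Z_s)\1_{\{|\Delta Z_s|>\eps\}}-\int_0^t\!\int_{|x|>\eps}\phi(s,x)\,c_s\,\nu(dx)\,ds\Big).
\]
With $\{\cdot\}$ denoting the fractional part, we put
\[
\zeta_t=\cS_t\big[c_s^{(p-q)/\beta}|x|^q\big]\ \text{ if }q\ge\beta/2,\qquad
\chi^n_t=\cS_t\big[\Lambda(\{ns\})|x|^p\big]\ \text{ if }p\ge\beta/2,
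\]
and $\zeta=0$, respectively $\chi^n=0$, otherwise. These sums exist by Section \ref{sec4}. We write $\stab$ for $\f$-stable convergence in law, and $B$ for a Brownian motion defined on an extension of the probability space and independent of $\f$.

\begin{theo}[Expansion]\label{T1}
Assume (A) and (B), and define $G^n$ by
\begin{equation}\label{main}
n^{pH}V(p;k)^n_t=n\,m_p\int_0^tc_s^{p/\beta}ds+\kappa\,n^{q/\beta}\zeta_t+n^{p/\beta}\chi^n_t+\sqrt n\,G^n_t .
\end{equation}
\begin{itemize}
\item[(i)] If $H<k-1/(2\eta\beta)$ then, jointly for finitely many $t$,
\[
G^n_t\stab\varsigma\int_0^tc_s^{p/\beta}\,dB_s .
\]
The constant $\varsigma\in(0,\infty)$ depends only on $\alpha,\beta,k,p$ and is given in Remark \ref{const}.
\item[(ii)] If $q>\beta/2$ then $\sqrt n\,G^n_t=o_\P(n^{q/\beta})$.
\end{itemize}
\end{theo}

The condition $q\le\beta/2$ means $H\le k-1/\beta$, and it implies the condition in (i). Hence at least one of the two parts always applies. Keeping only the largest term gives the second order theory. To state it, attach independent uniform variables $U_s$ on $[0,1)$, independent of $\f$, to the jump times of $Z$. Define $\chi_t$ like $\chi^n_t$, with $\Lambda(\{ns\})$ replaced by $\Lambda(U_s)$ in the sum and by $\int_0^1\Lambda(v)dv$ in the compensator.

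\begin{theo}[Second order asymptotics]\label{T2}
Assume (A) and (B), and let
\[
S^n_t=n^{pH-1}V(p;k)^n_t-m_p\int_0^tc_s^{p/\beta}ds .
\]
\begin{itemize}
\item[(i)] If $p\vee q<\beta/2$ then $\sqrt n\,S^n_t\stab\varsigma\int_0^tc_s^{p/\beta}dB_s$.
\item[(ii)] If $q>p\vee(\beta/2)$ then $n^{1-q/\beta}S^n_t\toop\kappa\zeta_t$.
\item[(iii)] If $p>q\vee(\beta/2)$ then $n^{1-p/\beta}S^n_t\stab\chi_t$.
\end{itemize}
\end{theo}

For $\eta=1$ the boundary in Theorem \ref{T1}(i) is $k-1/(2\beta)$. For $\beta=2$ this is the Breuer--Major boundary. For $\beta<2$ it cannot be improved, even if other correction terms are allowed.

\begin{theo}[Sharpness]\label{T3}
Let $\beta<2$, $p<\beta/2$ and $H>k-1/(2\beta)$, so that $1/(2\gamma-1)>1/2$. Let $X_t=\int_0^t(t-s)^\alpha dL_s$, or, when $H<1$, let $X$ be the linear fractional stable motion $\int_\R\{(t-s)_+^\alpha-(-s)_+^\alpha\}dL_s$. Suppose that $\mathcal C_n$ is the sum of a measurable function of $(|\Delta L_s|)_{s\in\R}$ and a compensated sum of a deterministic function over the jumps of $L$. Then
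\[
n^{-1/(2\gamma-1)}\big(n^{pH}V(p;k)^n_1-\mathcal C_n\big)
\]
does not tend to zero in probability. In particular, $(G^n_1)$ is not tight.
\end{theo}

Section \ref{sec2} explains the ideas behind these results, and Section \ref{sec3} contains examples and statistical consequences. Section \ref{sec4} collects preliminary estimates. Theorem \ref{T1} is proved in Section \ref{sec5}, and the other two theorems in Section \ref{sec6}.

\section{Basic ideas and methodology}\label{sec2}

This section is heuristic. Only its notation is used later.

\subsection{The response to a jump}

Let $N=n^{1/\beta}$ and $P_\tau(y)=\E[|y+L_\tau|^p]$. A jump of size $x$ at time $s$ adds about $Nx\,h(j-\{ns\})$ to the $j$th subsequent normalised increment $n^H\Delta^n_{i,k}X$. After averaging over the rest of the noise, it changes $n^{pH}V(p;k)^n$ by $\bar\Phi(\{ns\},Nx,c_s)$, where
\begin{gather}
\Phi(z,c)=P_{c\bar w}(z)-P_{c\bar w}(0)=\int_\R(1-\cos uz)\,e^{-c\bar w|u|^\beta}\nu_p(du),\label{Phi}\\
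\bar\Phi(v,x,c)=\sum_{j\ge1}\Phi\big(xh(j-v),c\big).\nonumber
\end{gather}
For large $x$ this response has two parts. The first few increments contribute $\Lambda(v)|x|^p$. In addition, the jump stays above the noise level for about $|x|^q$ steps, which contributes $\kappa c^{(p-q)/\beta}|x|^q$. Summing over the jumps gives $\chi^n$ and $\zeta$. When an exponent is below $\beta/2$, the sum is dominated by many small jumps and becomes part of the Gaussian term.

The responses cease to be additive when two of them overlap. The expected number of overlapping pairs of responses of length $T$ is of order $nT^{1-2\gamma}$. The longest such pair therefore has length $n^{1/(2\gamma-1)}$. This is below $\sqrt n$ exactly when $\gamma>3/2$, that is, when $H<k-1/(2\beta)$.

\subsection{A martingale decomposition}

The proofs in \cite{BLP} follow the projection method of Ho and Hsing \cite{HH} and of Surgailis \cite{S02,S04}. The reduction to functions of single innovations is due to these works, and the error exponent $2-\gamma$ met below already occurs in \cite[Proposition 6.2]{BLP}. That method uses the independence of the innovations, which we do not have.

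We use \eqref{four}, as in \cite{BLP}, to pass to sums of cosines. For semimartingales such sums were studied in \cite{TT12}. Let $Y^i_s$ be the part of the $i$th normalised increment that is known at time $s$. For constant $c$ and $g(t)=t^\alpha$, the process
\[
\cos(uY^i_s)\,e^{-c|u|^\beta w(i-ns)}-e^{-c|u|^\beta\bar w}
\]
is a martingale in $s$. Running a Volterra process along its conditional expectations in this way is a known device; see e.g.\ \cite{VZ}. We insert the random volatility in both exponentials, after averaging $A$ over a window of length about $i/n-s$, and apply It\^o's formula. The two exponentials nearly cancel at large lags, so the movements of $c$ produce small errors. Once the single jump response is removed, the terms belonging to lag $j$ are of size at most $\sqrt n\,j^{1/2-\gamma}$, apart from one term caused by $A$. This bound is summable for $\gamma>3/2$.

\section{Some remarks and applications}\label{sec3}

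\subsection{General comments}

Assumption (A) holds for $g(t)=t^\alpha$, and for $\beta>1/2$ it holds for $g(t)=t^\alpha f(t)$ with $f$ smooth and $f(0)=1$. A moving average started at $-\infty$ has the form \eqref{X} with $t_0=-1$, provided that the contribution of $(-\infty,-1]$ has $C^k$ paths. This is the case for the linear fractional stable motion.

For examples of (B), let $\tilde L$ be a L\'evy process of the form in (B) with $c=1$. Thus its L\'evy measure $\tilde\nu$ satisfies $\int(1\wedge|x|^{\beta/2})|\tilde\nu-\nu|(dx)<\infty$. Tempered and truncated stable processes qualify. A condition of this kind was anticipated in \cite[Remark 2.1]{BLP}.

\emph{L\'evy semi-stationary processes.} Let $dZ_t=\sigma_{t-}d\tilde L_t$, where $\sigma$ is an It\^o semimartingale with locally bounded differential characteristics, and $\sigma$ and $\sigma_-$ do not vanish. Then (B) holds with $c=|\sigma|^\beta$ and $\eta=1$. One takes $\tau_m$ no later than the first jump of $\sigma$ exceeding $m$, and lets $M$ and $A$ be the martingale part and the drift of $\sigma$ without such jumps.

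\emph{Stochastic Volterra equations.} Let $\alpha>0$, let $\sigma\in C^2(\R)$ have no zeros, and let $X$ be a continuous solution of $X_t=X_0+\int_0^tg(t-s)\sigma(X_s)d\tilde L_s$. After stopping the integrand and deleting the large jumps of $\tilde L$, the right-hand side is H\"older continuous in $L^2$ of every order $\eta<1\wedge(\alpha+1/2)$, by It\^o's isometry. Taking it as $A$, with $M=0$, gives (B).

For a stable driver with $c=1$, the variable $\zeta_1$ is $\gamma$-stable, centred and totally skewed to the right. Parts (i) and (ii) of Theorem \ref{T2} then give the two limit laws of \cite[Theorem 1.2]{BLP}, under slightly different conditions on $g$. With stochastic volatility, a jump contributes $|\sigma_s|^{p-q}|\sigma_{s-}\Delta L_s|^q$ to $\zeta$, so the volatility both before and after the jump enters. For stationary stable sequences, a limit law as in part (iii) was recently obtained in \cite{SS}, for $p>1$ and rapidly decaying kernels of constant sign.

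We do not treat the critical parameter values, convergence in a function space, drivers with a drift, or small jumps that are asymmetric to leading order.

\begin{rem}[Definition of $\varsigma$]\label{const}
Let $W_j(v)=\int_{-\infty}^0h(j-v-s)\,dL_s$. For $\beta<2$ we have $\varsigma^2=\int_0^1\int_\R\E[\Xi(v,x)^2]\,\nu(dx)\,dv$, where
\begin{align*}
\Xi(v,x)={}&\sum_{j\ge1}\Big\{P_{w(j-v)}\big(W_j(v)+xh(j-v)\big)-P_{w(j-v)}\big(W_j(v)\big)\Big\}\\
&-\kappa|x|^q\1_{\{q>\beta/2\}}-\Lambda(v)|x|^p\1_{\{p>\beta/2\}} .
\end{align*}
For $\beta=2$ we have $\varsigma^2=2\int_0^1\E[\Xi'(v)^2]\,dv$, where $\Xi'(v)=\sum_{j\ge1}h(j-v)P'_{w(j-v)}(W_j(v))$. Convergence and positivity are shown in Section \ref{clt}.
\end{rem}

\subsection{Statistical applications}

Theorem \ref{T2} and the delta method give the rates for the estimator $V(p;k)^n_t/V(p;k)^n_1$ of the relative intermittency. For $k=1$, $\alpha>0$ and $p<\beta/2$ the rate is $n^{1-1/((1-\alpha)\beta)}$, as conjectured in \cite[Section 2]{BHP18}. Similarly, the ratio estimator
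\[
\hat H_n=\frac1p\Big(1+\log_2\frac{V(p;k)^n_1}{V(p;k)^{2n}_1}\Big)
\]
is $\sqrt n$-consistent in case (i) of that theorem. In case (ii), with $I=m_p\int_0^1c_s^{p/\beta}ds$,
\[
n^{1-q/\beta}(\hat H_n-H)\toop\frac{(1-2^{q/\beta-1})\kappa\zeta_1}{I\,p\log2}.
\]
The leading error in case (ii) is thus a random bias, which is the same at all frequencies up to a known factor. It can be removed when $\alpha$ and $\beta$ are known. Let $I_n=n^{pH-1}V(p;k)^n_1$ and $p<\beta/2$. Under the condition of Theorem \ref{T1}(i),
\[
\frac{2^{1-q/\beta}I_{2n}-I_n}{2^{1-q/\beta}-1}=I+O_\P(n^{-1/2}).
\]

\section{Preliminaries}\label{sec4}

We take $n>k+1$. The letter $K$ stands for constants that may change from line to line. Unless a variable is declared fixed, they do not depend on it. By \eqref{range} we can choose $r$ with $p\vee(\beta/2)<r<\beta$ and $2r\alpha>-1$. Then
\[
b(v)=(1-v)^{r(\alpha\wedge0)}\in L^2(0,1),\qquad \int_\R(1\wedge|u|^r)\,\nu_p(du)<\infty .
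\]
We often use the identity $\int_0^1f(\{ns\})ds=\int_0^1f(v)dv$.

We first localise. Fix $m$, delete the jumps of $Z$ larger than $m$, and stop at $\tau_m$. On an extension carrying an independent Poisson measure or Brownian motion, continue $Z$ after $\tau_m$ with jump compensator $\varphi(M_t+A_t)\1_{\{|x|\le m\}}\nu(dx)dt$ if $\beta<2$, and as a continuous martingale with bracket $2\varphi(M_t+A_t)dt$ if $\beta=2$. Replace $\xi$ by $0$ if $\sup|\xi^{(k)}|>m$. The quantities in Theorems \ref{T1} and \ref{T2} are unchanged on an event whose probability tends to one as $m\to\infty$. We may therefore assume that $|\xi^{(k)}|\le K$ and that, on all of $[t_0,1]$, $c=\varphi(M+A)$ and
\[
F_s=c_s\1_{[-R,R]}\,\nu+F'_s,\qquad \int|x|^{\beta/2}|F'_s|(dx)\le K,
\]
where $F'_s$ is a signed measure on $[-R,R]$. In particular, $c$ stays in a compact subset of $(0,\infty)$.

For a function $f$ of $x$ put $[f]_s=(\int f^2dF_s)^{1/2}+\int|f|\,d|F'_s|$. For $\theta\ge0$ and $0<\eps\le1$,
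\begin{equation}\label{br}
[1\wedge|\theta x|]_s\le K(\theta\wedge\theta^{\beta/2}),\qquad
\big[(1\wedge|\theta x|)(1\wedge|\eps\theta x|)\big]_s\le K\big(\theta^{\beta/2}\wedge\eps^{1\wedge\beta}\theta^\beta\big).
\end{equation}
The first bound follows from the scaling of $\nu$ and from $|x|\le R$. For the second, dominate the product by $\eps\theta^2x^2$ if $\theta\le1$, and by $1\wedge|\eps\theta x|$ if $\theta>1$.

Let $h_n(t)=n^\alpha\sum_{l=0}^k(-1)^l\binom klg((t-l)/n)$ and $\eps_j=(j/n)^{\eta_0}$. For $v\in[0,1)$ set
\[
\bar h_1(v)=(1-v)^\alpha,\qquad \bar h_j(v)=(1-v)^{\alpha\wedge0}\quad(2\le j\le k+1),\qquad \bar h_j(v)=j^{-1/q}\quad(j\ge k+2).
\]

\begin{lem}\label{ker}
We have $|h(j-v)|\le K\bar h_j(v)$. For $j\ge k+2$ there is $t_j\in[j-k-1,j]$ with $h(j-v)=k_\alpha t_j^{-1/q}$. At any point $j-v\le n(1-t_0)$,
\[
|h_n|\le K\bar h_j(v),\qquad |h_n-h|\le K\eps_j\bar h_j(v),\qquad \big||h_n|^\beta-|h|^\beta\big|\le K\eps_j^{1\wedge\beta}\bar h_j(v)^\beta .
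\]
\end{lem}

\begin{proof}
For $j\le k+1$ bound each summand, using (A) with $l=0$. For $j\ge k+2$ use the mean value theorem for $k$th order differences and (A) with $l=k$. The last inequality follows from the preceding ones.
\end{proof}

For $k\le i\le n$ and $0\le s\le i/n$ define
\[
Y^i_s=n^H\Delta^n_{i,k}\xi+N\int_{t_0}^sh_n(i-ns')\,dZ_{s'},
\]
so that $Y^i_{i/n}=n^H\Delta^n_{i,k}X$. For other $i$ we set $Y^i=0$.

\begin{lem}\label{mom}
For deterministic $f\in L^\beta([t_0,1])$ and $l=1,2$ we have $\E[1\wedge|\int f\,dZ|^{2l}]\le K\int|f|^{l\beta}ds$. Consequently, for $i=\lfloor ns\rfloor+j$ with $j\ge1$,
\[
\E[1\wedge|uY^i_s|^2]\le K|u|^\beta j^{1-\gamma},\qquad\text{and}\qquad \E[1\wedge|uY^i_s|^4]\le Kn|u|^{2\beta}j^{1-2\gamma}\ \text{ if }j\ge k+2 .
\]
\end{lem}

\begin{proof}
By \eqref{br}, a jump with $|f\Delta Z|>1$ occurs with probability at most $K\int|f|^{l\beta}$. Let $\tilde\mu$ be the compensated jump measure. If there is no such jump then, by the symmetry of $\nu$,
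\[
\int f\,dZ=\int f\,dZ^c+\iint fx\1_{\{|fx|\le1\}}d\tilde\mu+\iint fx\1_{\{|fx|\le1\}}F'_s(dx)\,ds .
\]
The last term is at most $K\int|f|^{\beta/2}$ in modulus. The martingale part has predictable bracket at most $K\int|f|^\beta$, and the expected sum of the fourth powers of its jumps is at most $K\int|f|^{2\beta}$. The Burkholder--Davis--Gundy and Jensen inequalities give the first claim. The others follow from Lemma \ref{ker} and $|n^H\Delta^n_{i,k}\xi|^\beta\le Kn^{1-\gamma}$.
\end{proof}

Next let $\phi(s,x,m)$ be predictable and differentiable in $m\in\R^d$. We write $\cS_t[\phi]$ for the compensated sum of $\phi(s,x,M_s)$. It equals $\sum_{l=1}^4\cS^l_t[\phi]$, where
\begin{align*}
\cS^1_t[\phi]&=\int_0^t\!\!\int\phi(s,x,M_{s-})\,\tilde\mu(ds,dx),\qquad\quad
\cS^2_t[\phi]=\int_0^t\!\!\int\phi(s,x,M_s)F'_s(dx)\,ds,\\
\cS^3_t[\phi]&=\sum_{0<s\le t,\ \Delta Z_s\ne0}\big\{\phi(s,\Delta Z_s,M_s)-\phi(s,\Delta Z_s,M_{s-})\big\},\\
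\cS^4_t[\phi]&=-\int_0^t\!\!\int_{|x|>R}\phi(s,x,M_s)c_s\,\nu(dx)\,ds .
\end{align*}
If $|\phi|+|\nabla_m\phi|\le Q(s,x)$ for a predictable $Q$, then It\^o's isometry and the Cauchy--Schwarz inequality give
\begin{equation}\label{Sb}
\|\cS^1_t[\phi]\|_{L^2}+\E|\cS^2_t[\phi]|+\E|\cS^3_t[\phi]|\le K\|Q\|_*,\qquad \|Q\|_*^2=\E\int_0^t[Q(s,\cdot)]_s^2\,ds .
\end{equation}
Applying this to $\phi\1_{\{|x|\le\eps\}}$ shows that $\cS_t[\phi]$ exists whenever $\|Q\|_*<\infty$ and $\cS^4_t[\phi]$ converges absolutely. This covers $\zeta$ and $\chi^n$, because $|\Lambda|\le Kb$ by Lemma \ref{ker}.

We call $Q_n$ a \emph{standard majorant} if
\[
Q_n(s,x)=Kn^{-1/2}b(\{ns\})\phi_0(Nx),\qquad \phi_0(x)=|x|^{r_1}\wedge|x|^{r_2},
\]
where $0\le r_2<\beta/2\le r_1$, and $r_1>\beta/2$ in the case $\beta<2$.

\begin{lem}\label{small}
Let $Q_n$ be a standard majorant and $M'$ a square integrable martingale. Then $\|Q_n\|_*\le K$, and the following quantities tend to zero:
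\[
\E\int_0^1\!\!\int(Q_n+Q_n^2)\,d|F'_s|\,ds,\qquad \int_0^1\!\!\int_{|x|>R}Q_n\,d\nu\,ds,\qquad \E\sum_{0<s\le1}Q_n(s,\Delta Z_s)|\Delta M'_s| .
\]
\end{lem}

\begin{proof}
The functions $n^{-1/2}\phi_0(Nx)$ are bounded by $|x|^{\beta/2}$, tend to zero pointwise, and have a finite $L^2(\nu)$ norm that does not depend on $n$. The functions $b(\{ns\})^2$ are uniformly integrable on $[0,1]$. Dominated convergence gives all claims but the last. It also gives $\E\int_0^1\int_{|x|>\eps}Q_n^2\,dF_s\,ds\to0$ for every $\eps>0$. By the Cauchy--Schwarz inequality, the limit superior of the last quantity is therefore at most $K(\E\sum_s|\Delta M'_s|^2\1_{\{0<|\Delta Z_s|\le\eps\}})^{1/2}$. This tends to zero with $\eps$.
\end{proof}

The last preliminary is a law of large numbers. For fixed $J$ let $W^n_s=(Y_s^{\lfloor ns\rfloor+j})_{j\le J}$ and $W(v)=(W_j(v))_{j\le J}$.

\begin{lem}\label{lln}
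Let $f$ be bounded and continuous on $[0,1]\times(0,\infty)\times\R^J$, and let $\rho$ be a measurable process with $\E\int_0^1|\rho_s|ds<\infty$. Then, in $L^1$,
\[
\int_0^t\rho_sf(\{ns\},c_s,W^n_s)\,ds\to\int_0^t\rho_s\bar f(c_s)\,ds,\qquad \bar f(c)=\int_0^1\E\big[f(v,c,c^{1/\beta}W(v))\big]dv .
\]
\end{lem}

\begin{proof}
Approximating $\rho$ by step processes, we may take $\rho=1$. The vectors $W^n_s$ are tight by Lemma \ref{mom}. By trigonometric approximation we may thus assume that $f(v,c,y)=f_1(v,c)e^{\mathrm i\langle a,y\rangle}$.

Fix $\ell\ge1$. For $s\in[(\ell+k)/n,1-J/n]$ put $v=\{ns\}$, $s_0=s-\ell/n$ and
\begin{gather*}
f_n(s')=N\sum_ja_jh_n\big(j-v+n(s-s')\big),\qquad I_s=\int_{s_0}^sf_n\,dZ,\\
\lambda_\ell(v)=\int_0^\ell\Big|\sum_ja_jh(j-v+x)\Big|^\beta dx .
\end{gather*}
Lemma \ref{mom} gives $\E[1\wedge|\langle a,W^n_s\rangle-I_s|^2]\le K\ell^{1-\gamma}$. Also $\lambda_\infty-\lambda_\ell\le K\ell^{1-\gamma}$.

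The local characteristic exponent of $Z$ is $\psi_s(y)=c_s|y|^\beta+\int(1-e^{\mathrm ixy})(F_s-c_s\nu)(dx)$, and the last integral is at most $K|y|^{\beta/2}$ in modulus. Hence $\int_{s_0}^s|\psi_{s'}(f_n(s'))|ds'\le K$, and $\Psi_s=\int_{s_0}^s\psi_{s'}(f_n(s'))ds'$ satisfies $\E|\Psi_s-c_{s_0}\lambda_\ell(v)|\to0$ uniformly in $s$. The variable $e^{\mathrm iI_s+\Psi_s}$ is the terminal value of a bounded exponential local martingale, so its conditional mean given $\f_{s_0}$ is one. Up to an error that vanishes in $L^1$,
\[
\int f_1(v,c_s)\big(e^{\mathrm iI_s}-e^{-c_s\lambda_\ell(v)}\big)ds\quad\text{equals}\quad
\int f_1(v,c_{s_0})e^{-c_{s_0}\lambda_\ell(v)}\big(e^{\mathrm iI_s+\Psi_s}-1\big)ds .
\]
The last integrands are orthogonal at distances larger than $\ell/n$, so the last integral has second moment $O(\ell/n)$. Since $c$ is c\`adl\`ag, $\int_0^tf_1(\{ns\},c_s)e^{-c_s\lambda_\ell(\{ns\})}ds$ converges to $\int_0^t\int_0^1f_1(v,c_s)e^{-c_s\lambda_\ell(v)}dv\,ds$. It remains to let $\ell\to\infty$.
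\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec5}

\subsection{Notation and the basic decomposition}

Fix $t\in(0,1]$. For a frequency $u\ne0$, a lag $j\ge1$ and a time $s\in[0,t]$, we abbreviate
\begin{gather*}
i=\lfloor ns\rfloor+j,\qquad v=\{ns\},\qquad \iota=\1_{\{k\le i\le nt\}},\qquad y=uY^i_{s-},\\
z=uNh_n(j-v)x,\qquad \bar z=uNh(j-v)x,\qquad \theta=|u|N\bar h_j(v),\\
\lambda=|u|^\beta w(j-v),\qquad \bar\lambda=|u|^\beta\bar w,\qquad \delta_j=1\wedge(|u|^\beta j^{1-\gamma}).
\end{gather*}
Set $A_s=A_{t_0}$ for $s<t_0$. Let $A^i_s$ be the average of $A$ over $[s-\tau,s]$, where $\tau=(i+1)/n-s$, and let $m^i_s=M_s+A^i_s$. For fixed $i$ the derivative of $A^i_s$ is $\dot A^i_s=(A_s+A^i_s-2A_{s-\tau})/\tau$. Hence
\begin{equation}\label{Ai}
\|A^i_s-A_s\|_{L^2}\le K(j/n)^\eta,\qquad \|\dot A^i_s\|_{L^2}\le K(j/n)^{\eta-1}.
\end{equation}
Define $e(\lambda,m)=\exp(-\lambda\varphi(m))$ and
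\begin{gather*}
\Theta(y,\lambda,m)=\cos(y)\,e(\lambda,m)-e(\bar\lambda,m),\\
\Gamma_j(s,x,m)=\iota\,\big(\cos y-\cos(y+z)\big)e(\lambda,m+A^i_s),\\
\bar\Gamma_j(s,x,m)=(1-\cos\bar z)\,e(\bar\lambda,m+A_s),\qquad \cR_j=\Gamma_j-\bar\Gamma_j .
\end{gather*}
For fixed $i$, with $h_n$ evaluated at $i-ns=j-v$, It\^o's formula gives
\begin{align*}
d\cos(uY^i_s)={}&-uNh_n\sin(y)\,dZ^c_s-c_s|uNh_n|^\beta\cos(y)\,ds\\
&+\int\big(\cos(y+z)-\cos y\big)\big\{\tilde\mu(ds,dx)+(F_s-c_s\nu)(dx)\,ds\big\}.
\end{align*}
Moreover $d\lambda=-|uNh|^\beta ds$. We apply the product rule to $\Theta(uY^i_s,\lambda,m^i_s)$ on $[0,i/n]$, noting that $\lambda=0$ at the right end point. Summing over $i$ and grouping the terms by their lag, we obtain
\begin{equation}\label{dec}
\sum_{i=k}^{\lfloor nt\rfloor}\big(1-\cos(uY^i_{i/n})\big)=\sum_{i=k}^{\lfloor nt\rfloor}\big(1-e(\bar\lambda,m^i_{i/n})\big)+\sum_{j=1}^n\Big\{\cS_t[\bar\Gamma_j]+G_j+\sum_{l=1}^6T^l_j\Big\}.
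\end{equation}
Here, with $e$ and $\Theta$ evaluated at $m^i_{s-}$ unless indicated otherwise,
\begin{align*}
G_j&=\cS^1_t[\cR_j]+\int_0^t\iota\,uNh_n\sin(y)\,e\,dZ^c_s,\\
T^1_j&=-\1_{\{k\le j\le nt\}}\,\Theta\big(uY^j_0,|u|^\beta w(j),m^j_0\big),\\
T^2_j&=\int_0^t\iota\,n|u|^\beta\big(c_s|h_n|^\beta-\varphi(m^i_s)|h|^\beta\big)\cos(y)\,e\,ds,\\
T^3_j&=-\int_0^t\iota\,\nabla_m\Theta\cdot dM_s-\frac12\int_0^t\iota\,\mathrm{tr}\big(\nabla^2_m\Theta\,d\langle M^c\rangle_s\big)\\
&\qquad-\sum_{0<s\le t}\iota\,\big\{\Theta(y,\lambda,m^i_s)-\Theta-\nabla_m\Theta\cdot\Delta M_s\big\},\\
T^4_j&=\cS^2_t[\cR_j]+\cS^3_t[\cR_j]+\cS^4_t[\cR_j],\\
T^5_j&=\int_0^t\iota\,uNh_n\sin(y)\,\nabla_me\cdot d\langle M,Z^c\rangle_s,\\
T^6_j&=-\int_0^t\iota\,\nabla_m\Theta\cdot\dot A^i_s\,ds .
\end{align*}
The common jumps of the two factors in the product rule give $\cS^3_t[\Gamma_j]$, and their continuous covariation gives $T^5_j$.

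\subsection{The key estimate}

\begin{prop}\label{key}
For $1\le j\le n$ put
\[
\pi_j=\sqrt n\,(1\wedge|u|^r)\,j^{1/2-\gamma},\qquad \varrho_j=j^{(1-\gamma)/2}\wedge(\sqrt n\,j^{1/2-\gamma}).
\]
\begin{itemize}
\item[(a)] We have $\|G_j\|_{L^2}+\sum_{l=1}^5\E|T^l_j|\le K\pi_j$.
\item[(b)] For fixed $j$ and $u$ we have $\sum_{l=1}^5\E|T^l_j|=o(\sqrt n)$.
\item[(c)] We have $\E|T^6_j|\le K(1\wedge|u|^r)\varrho_j(j/n)^{\eta-1}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\cE=\exp(-\frac\lambda2\inf\varphi)$ and $\bar\cE=\exp(-\frac{\bar\lambda}2\inf\varphi)$, so that $\bar\cE\le\cE$. Since $0\le\bar\lambda-\lambda\le K|u|^\beta j^{1-\gamma}$, we have, uniformly in $m$,
\begin{equation}\label{eb}
\begin{aligned}
|\nabla^l_me(\lambda,m)|&\le K(1\wedge\lambda)\cE&&(l=1,2),\\
|\nabla^l_m(e(\lambda,m)-e(\bar\lambda,m))|&\le K\delta_j\cE&&(l=0,1,2).
\end{aligned}
\end{equation}
We also have
\begin{equation}\label{basic}
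\delta_j\cE\le K(1\wedge|u|^\beta)j^{1-\gamma},\qquad \int_0^1\theta^\beta\cE\,dv\le Kn(1\wedge|u|^\beta)j^{-\gamma}.
\end{equation}
Indeed, for $j\ge2$ the bound $\lambda\ge|u|^\beta w(1)$ shows that $\cE$ absorbs every power of a large $|u|$. For $j=1$ we use $\theta^\beta=n|\partial_v\lambda|$. Multiplying the two bounds gives
\begin{equation}\label{prod}
\int_0^1\delta_j\,\theta^\beta\cE^2\,dv\le K\pi_j^2 .
\end{equation}
Finally, $\E[1\wedge y^2]\le K\delta_j$ by Lemma \ref{mom}.

\emph{The terms $T^1_j$ and $T^2_j$.} From $|\Theta|\le K((1\wedge y^2)+\delta_j)\cE$ we get $\E|T^1_j|\le K(1\wedge|u|^\beta)j^{1-\gamma}$. Let $\eta_1=\min\{\eta,\eta_0(1\wedge\beta)\}>1/2$. Lemma \ref{ker}, \eqref{Ai} and \eqref{basic} give
\[
\E|T^2_j|\le K(j/n)^{\eta_1}\int_0^1\theta^\beta\cE\,dv\le K(j/n)^{\eta_1-1/2}\pi_j .
\]
So (a) and (b) hold for both terms.

\emph{The terms $T^3_j$ and $T^6_j$.} For $l=1,2$, \eqref{eb} and Lemma \ref{mom} imply
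\[
\Big\|\sup_m|\nabla^l_m\Theta|\Big\|_{L^2}\le K\big((1\wedge\lambda)\|1\wedge y^2\|_{L^2}+\delta_j\big)\cE\le K(1\wedge|u|^\beta)\varrho_j .
\]
For $j\le k+1$ no moment bound is needed here, since $\varrho_j$ is bounded below. As $d\,\mathrm{tr}\langle M\rangle\le K\,ds$, It\^o's isometry and Taylor's formula give $\E|T^3_j|\le K(1\wedge|u|^\beta)\varrho_j$. This is at most $K\pi_j$ and is bounded in $n$. Part (c) follows from the Cauchy--Schwarz inequality and \eqref{Ai}.

\emph{A majorant for $\cR_j$.} When $\iota=1$,
\begin{equation}\label{R}
\begin{aligned}
\cR_j={}&\big\{\sin y\sin z-(1-\cos y)(1-\cos z)\big\}\,e(\lambda,m+A^i_s)\\
&+(1-\cos z)\big\{e(\lambda,m+A^i_s)-e(\bar\lambda,m+A_s)\big\}\\
&+(\cos\bar z-\cos z)\,e(\bar\lambda,m+A_s).
\end{aligned}
\end{equation}
When $\iota=0$ we have $\cR_j=-\bar\Gamma_j$. Put $a_s=1\wedge|A^i_s-A_s|$ if $\iota=1$, and $a_s=1$ otherwise. By Lemma \ref{ker} and \eqref{eb}, $|\cR_j|+|\nabla_m\cR_j|\le Q'+Q''$, where
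\begin{align*}
Q'&=K(1\wedge|\theta x|)\big((1\wedge|y|)+\delta_j\big)\cE,\\
Q''&=K(1\wedge|\theta x|)\big\{a_s(1\wedge|\theta x|)+(1\wedge|\eps_j\theta x|)\big\}\bar\cE .
\end{align*}
By \eqref{br} and \eqref{prod}, $\|Q'\|_*\le K\pi_j$. The times $s\le t$ with $\iota=0$ lie in at most $j+k$ cells of the sampling grid. Together with \eqref{Ai} this shows that, for $f\ge0$,
\begin{equation}\label{ab}
\E\int_0^ta_s^2f(\{ns\})\,ds\le K\frac jn\int_0^1f(v)\,dv .
\end{equation}
Let $r(j)=r$ for $j\le k+1$ and $r(j)=\beta$ otherwise. By \eqref{br} and $\eps_j^{1\wedge\beta}\le(j/n)^{1/2}$,
\begin{equation}\label{sq}
\big[(1\wedge|\theta x|)^2\big]_s\le Kn|u\bar h_j|^{r(j)},\qquad
\big[(1\wedge|\theta x|)(1\wedge|\eps_j\theta x|)\big]_s\le K\sqrt{nj}\,|u\bar h_j|^{r(j)} .
\end{equation}
Since $\|\bar h_j^{r(j)}\|_{L^2(0,1)}\le Kj^{-\gamma}$, we conclude that $\|Q''\|_*\le K\pi_j$.

\emph{The terms $G_j$ and $T^4_j$.} Inequality \eqref{Sb} now gives the bound $K\pi_j$ for $\cS^1_t[\cR_j]$ in $L^2$, and for $\cS^2_t[\cR_j]$ and $\cS^3_t[\cR_j]$ in $L^1$. The integral with respect to $Z^c$ is present only for $\beta=2$, and then it obeys the same bound by \eqref{prod}.

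In $\cS^4_t[\cR_j]$ the term $\sin y\sin z$ of \eqref{R} drops out by symmetry. Moreover, $\int(1\wedge|\theta x|)^2d\nu\le K\theta^\beta$. Since $1/(2\eta_0)<1\wedge\beta$, scaling also gives
\[
\int(1\wedge|\theta x|)(1\wedge|\eps_j\theta x|)\,\nu(dx)\le K\eps_j^{1/(2\eta_0)}\theta^\beta=K(j/n)^{1/2}\theta^\beta .
\]
Using \eqref{ab} and \eqref{basic}, we get
\[
\E|\cS^4_t[\cR_j]|\le K\int_0^1\big(\delta_j+(j/n)^{1/2}\theta^\beta\big)\cE\,dv\le K\pi_j .
\]
For fixed $j$ and $u$ we have $n^{-1/2}(Q'+Q'')\le Kn^{-1/2}(1\wedge|\theta x|)$. This is bounded by a standard majorant with $r_1=1\wedge r$ and $r_2=0$. Hence Lemma \ref{small} gives (b) for $T^4_j$.

\emph{The term $T^5_j$.} Here $\beta=2$ and $N=\sqrt n$. By the Kunita--Watanabe inequality, $d\langle M,Z^c\rangle_s=\rho'_s\,ds$ with $\rho'$ bounded. So (a) follows from \eqref{prod}. For (b), fix $j$ and $u$, and multiply the integrand of $n^{-1/2}T^5_j$ by a continuous cutoff in $v$ that vanishes near $1$. The $L^1$ error can be made arbitrarily small, uniformly in $n$. With a further error $o(1)$ we replace $\iota,h_n,m^i$ by $1,h,M+A$. Since $\nabla_me(\lambda,M_s+A_s)=-\lambda e^{-\lambda c_s}\nabla\varphi(M_s+A_s)$, the result is an integral as in Lemma \ref{lln}, with $\rho=\nabla\varphi(M+A)\cdot\rho'$ and with $f$ odd in its last argument. The vector $W(v)$ is symmetric, so $\bar f=0$.
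\end{proof}

\subsection{The single jump response}

Define
\[
\Upsilon(v,x,c)=\bar\Phi(v,x,c)-\kappa c^{(p-q)/\beta}|x|^q\1_{\{q\ge\beta/2\}}-\Lambda(v)|x|^p\1_{\{p\ge\beta/2\}} .
\]

\begin{lem}\label{ups}
Uniformly for $c$ in a compact subset of $(0,\infty)$, the function $n^{-1/2}(|\Upsilon|+|\partial_c\Upsilon|)(\{ns\},Nx,c)$ is bounded by a standard majorant.
\end{lem}

\begin{proof}
From \eqref{Phi} and $p<\beta$ we get
\[
\Phi\le K(z^2\wedge|z|^p),\qquad \big|\Phi-|z|^p\big|\le K,\qquad |\partial_c\Phi|+|\partial_c^2\Phi|\le K(1\wedge z^2).
\]
Hence $\bar\Phi+|\partial_c\bar\Phi|\le Kb(v)|x|^r$ for bounded $x$, which gives the claim there. If $p\vee q<\beta/2$, choose $p'\in(p\vee q,\beta/2)$. Then $\Phi+|\partial_c\Phi|\le K|z|^{p'}$, and summation over $j$ gives the claim for large $x$.

In the remaining cases $p\ne q$. It suffices to prove that, uniformly in $v$ and $c$ as $|x|\to\infty$,
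\begin{equation}\label{exp}
\bar\Phi(v,x,c)=\kappa c^{(p-q)/\beta}|x|^q+\Lambda(v)|x|^p+O(\log|x|),
\end{equation}
and that the same holds with both sides differentiated in $c$.

Let $\Psi$ be either $\Phi(z,c)-|z|^p\1_{\{|z|>1\}}$ or $\partial_c\Phi(z,c)$. The scaling relation $\Phi(az,a^\beta c)=a^p\Phi(z,c)$ gives $z\partial_z\Phi=p\Phi-\beta c\,\partial_c\Phi$. Therefore $|\Psi|+|z\partial_z\Psi|\le K(1\wedge z^2)$ for $|z|\ne1$. So the total variation of $\Psi$ on $[0,|k_\alpha x|]$ is $O(\log|x|)$. By Lemma \ref{ker}, for $j\ge k+2$ the difference between $\Psi(xh(j-v))$ and $\int_{j-1}^j\Psi(k_\alpha xs^{-1/q})ds$ is at most the variation of the integrand over $[j-k-1,j]$. Consequently,
\[
\sum_{j\ge1}\Psi(xh(j-v))=q|k_\alpha x|^q\int_0^\infty\Psi(z)z^{-1-q}dz+O(\log|x|).
\]
Let $J=|k_\alpha x|^q$. The conditions $|xh(j-v)|>1$ and $j\le J$ differ for a bounded number of indices, and at those indices $|xh(j-v)|\le K$. Also $|h(j-v)|^p=|k_\alpha|^pj^{-p/q}(1+O(1/j))$ for $j\ge k+2$. Thus the limit defining $\Lambda$ exists and is attained with error $O(J^{-p/q})$. It follows that
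\[
\sum_{j\ge1}|xh(j-v)|^p\1_{\{|xh(j-v)|>1\}}=\Lambda(v)|x|^p+\frac q{q-p}|k_\alpha x|^q+O(1).
\]
We add the last two displays, with the first choice of $\Psi$. By \eqref{four} and \eqref{Phi}, the coefficient of $|x|^q$ is
\[
q|k_\alpha|^q\int_0^\infty\frac{\Phi(z,c)-z^p\1_{\{p>q\}}}{z^{1+q}}\,dz
=\frac{q|k_\alpha|^q}{2C_q}\int|u|^q\big(e^{-c\bar w|u|^\beta}-\1_{\{p>q\}}\big)\nu_p(du),
\]
which equals $\kappa c^{(p-q)/\beta}$. This proves \eqref{exp}. The second choice of $\Psi$ gives the differentiated version.
\end{proof}

\subsection{Proof of Theorem \ref{T1}(ii)}

We integrate \eqref{dec} with respect to $\nu_p(du)$. By \eqref{four}, the left-hand side becomes $n^{pH}V(p;k)^n_t$.

The first sum on the right becomes $m_p\sum_i\phi(m^i_{i/n})$, where $\phi=\varphi^{p/\beta}\in C^2_b$. For $s\in[(i-1)/n,i/n]$,
\[
\phi(m^i_{i/n})-c_s^{p/\beta}=\nabla\phi(M_s+A_s)\cdot(M_{i/n}-M_s)+O\big(|M_{i/n}-M_s|^2+|A^i_{i/n}-A_s|\big).
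\]
After averaging over $s$, the linear terms are martingale differences with $L^2$ norm $O(n^{-1/2})$. So this sum equals $nm_p\int_0^tc_s^{p/\beta}ds+O_\P(n^{1-\eta})$, and the error is $o_\P(\sqrt n)$.

By \eqref{Sb} and \eqref{sq}, for every $j\ge1$ the four parts of $\cS_t[\bar\Gamma_j]$ are bounded by $Kn(1\wedge|u|^r)j^{-\gamma}$, the first in $L^2$ and the others in $L^1$. These bounds justify interchanging $\cS_t$ with the sum over $j$ and the integral over $u$. They give
\begin{align*}
\sum_{j=1}^n\int\cS_t[\bar\Gamma_j]\,\nu_p(du)&=\cS_t\big[\bar\Phi(\{ns\},Nx,c_s)\big]+O_\P(n^{2-\gamma})\\
&=\kappa n^{q/\beta}\zeta_t+n^{p/\beta}\chi^n_t+\cS_t[\Upsilon_n]+O_\P(n^{2-\gamma}),
\end{align*}
where $\Upsilon_n(s,x,m)=\Upsilon(\{ns\},Nx,\varphi(m+A_s))$. By Lemmas \ref{small} and \ref{ups},
\[
\cS_t[\Upsilon_n]=\cS^1_t[\Upsilon_n]+o_\P(\sqrt n)=O_\P(\sqrt n).
\]

To sum the terms $T^6_j$, note that $j\varrho_j(j/n)^{\eta-1}$ is a multiple of a power of $j$ on each of the intervals $[1,n^{1/\gamma}]$ and $[n^{1/\gamma},n]$. It is therefore largest at one of the three end points, and Proposition \ref{key}(c) yields
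\begin{equation}\label{T6}
\sum_{j=1}^n\int\E|T^6_j|\,\nu_p(du)\le K\log n\,\Big(n^{1-\eta}+n^{\frac1\gamma-(\eta-\frac12)(1-\frac1\gamma)}+n^{2-\gamma}\Big).
\end{equation}
By Proposition \ref{key}(a), the remaining terms contribute at most
\[
K\sqrt n\sum_{j\le n}j^{1/2-\gamma}\le K(\sqrt n+n^{2-\gamma})\log n
\]
in $L^1$. If $q>\beta/2$ then $1<\gamma<2$, and so $\max\{1/2,2-\gamma\}<1/\gamma=q/\beta$. All error terms are then $o_\P(n^{q/\beta})$. \qed

\subsection{Proof of Theorem \ref{T1}(i)}\label{clt}

The assumption reads $\eta(\gamma-1)>1/2$. It implies that $\gamma>3/2$ and that \eqref{T6} is $o(\sqrt n)$. Now $n^{-1/2}\pi_j$ does not depend on $n$, and it is summable in $j$ and $\nu_p$-integrable in $u$. By Proposition \ref{key}(a),(b) and dominated convergence, the terms $T^1_j,\dots,T^5_j$ contribute $o_\P(\sqrt n)$. Thus
\begin{equation}\label{Gn}
G^n_t=n^{-1/2}\Big(\cS^1_t[\Upsilon_n]+\sum_{j=1}^n\int G_j\,\nu_p(du)\Big)+o_\P(1).
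\end{equation}

\emph{Step 1: Truncation.} Let $I_J=\{u:1/J\le|u|\le J\}$ and $h_j=h(j-v)$. For $W\in\R^J$ define
\begin{align*}
\Xi_J(v,x,c,W)={}&\Upsilon(v,x,c)+\sum_{j\le J}\int_{I_J}\Big\{\big(\cos uW_j-\cos u(W_j+xh_j)\big)e^{-c\lambda}\\
&\hspace{4.2cm}-(1-\cos uxh_j)\,e^{-c\bar\lambda}\Big\}\nu_p(du),\\
\Xi'_J(v,c,W)={}&\sum_{j\le J}\int_{I_J}uh_j\sin(uW_j)\,e^{-c\lambda}\,\nu_p(du).
\end{align*}
Let $\omega_1(v)$ and $\omega_2(x)$ be continuous functions with values in $[0,1]$ and with compact supports in $[0,1)$ and $\R\setminus\{0\}$. Consider the martingale
\begin{align*}
\hat G^n_t={}&n^{-1/2}\int_0^t\!\!\int(\omega_1\omega_2\Xi_J)(\{ns\},Nx,c_{s-},W^n_{s-})\,\tilde\mu(ds,dx)\\
&+\int_0^t(\omega_1\Xi'_J)(\{ns\},c_{s-},W^n_{s-})\,dZ^c_s .
\end{align*}
We compare it with the main term of \eqref{Gn} in $L^2$. By Proposition \ref{key}(a), restricting to $j\le J$ and $u\in I_J$ causes an error that tends to zero as $J\to\infty$, uniformly in $n$. For fixed $J$, the jump integrand is bounded by a standard majorant and the continuous integrand by $K(1-v)^{\alpha\wedge0}$. By Lemma \ref{small}, inserting the cutoffs causes a squared error of at most
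\[
K\iint(1-\omega_1\omega_2)^2b^2\phi_0^2\,d\nu\,dv+K\1_{\{\beta=2\}}\int_0^1(1-\omega_1)^2(1-v)^{2(\alpha\wedge0)}dv+o(1).
\]
The two integrals vanish as the cutoffs increase to one. Finally, replacing $\iota,h_n,A^i$ by $1,h,A$ causes an error $o(1)$, by Lemma \ref{ker} and \eqref{ab}. It therefore suffices to find the stable limit of $\hat G^n$ and then to remove the truncations.

\emph{Step 2: The limit of $\hat G^n$.} We use \cite[Theorem 2.2.15]{JP}, applied to the increments over the sampling grid, in the following form. Suppose that martingales $\hat G^n$ start at zero and satisfy $d\langle\hat G^n\rangle\le K\,dt$ and $|\Delta\hat G^n|\le Kn^{-1/2}$. Suppose also that $\langle\hat G^n\rangle_t\toop C_t$ and $\langle\hat G^n,M'\rangle_t\toop0$ for all $t$ and all bounded martingales $M'$. Then $\hat G^n$ converges stably to a process which, given $\f$, is centred Gaussian with independent increments and variance $C$.

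The two bounds hold because of the cutoffs. In the bracket, the contribution of $F'$ vanishes by Lemma \ref{small}. The scaling of $\nu$ and Lemma \ref{lln} then give $C_t=\int_0^t\Sigma(c_s)ds$, where
\begin{align*}
\Sigma(c)={}&c\int_0^1\!\!\int\E\big[(\omega_1\omega_2\Xi_J)^2(v,x,c,c^{1/\beta}W(v))\big]\nu(dx)\,dv\\
&+2c\,\1_{\{\beta=2\}}\int_0^1\E\big[(\omega_1\Xi'_J)^2(v,c,c^{1/2}W(v))\big]dv .
\end{align*}
The jump part of $\langle\hat G^n,M'\rangle_t$ has $L^1$ norm at most $\E\sum_s|\Delta\hat G^n_s||\Delta M'_s|$, which tends to zero by Lemma \ref{small}. The continuous part is $\int_0^t\omega_1\Xi'_J\,\rho_s\,ds$ with $\rho=d\langle M',Z^c\rangle/ds$. It tends to zero by Lemma \ref{lln}, since $\Xi'_J$ is odd in $W$.

\emph{Step 3: The variance.} Insert $W=c^{1/\beta}W(v)$ in $\Xi_J$ and $\Xi_J'$. The estimate for $Q'$ shows that the expression in braces has norm at most $K(1\wedge|u|^r)j^{1/2-\gamma}$ in $L^2(\P\otimes dv\otimes\nu)$. For $\beta=2$, \eqref{prod} gives the same bound for the integrand of $\Xi'_J$ in $L^2(\P\otimes dv)$. Recall that $P_\tau(y)=\int(1-e^{-\tau|u|^\beta}\cos uy)\nu_p(du)$. As $J\to\infty$, we get
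\[
\Xi_J\to c^{p/\beta}\,\Xi(v,c^{-1/\beta}x)\quad(\beta<2),\qquad \Xi'_J\to c^{(p-1)/2}\,\Xi'(v)\quad(\beta=2)
\]
in these spaces, uniformly in $c$ on compact sets. Hence $\varsigma<\infty$, and $\Sigma(c)\to\varsigma^2c^{2p/\beta}$ when the truncations are removed.

It remains to show that $\varsigma>0$. Let $\beta<2$ and write $\Phi=\Phi(\cdot,1)$. For almost all $(v,x)$, the variable $\Xi(v,x)$ is a square integrable functional of the jump measure of $L$. Its first chaos kernel is the expected effect of adding one point \cite[Chapter 18]{LP}. At the point $(-s,x')$, $s>0$, this kernel equals
\[
\sum_{j\ge1}\Big\{\Phi\big(xh(j-v)+x'h(j-v+s)\big)-\Phi\big(xh(j-v)\big)-\Phi\big(x'h(j-v+s)\big)\Big\}.
\]
Since $\Phi''$ is bounded, the terms are $O(j^{-2/q})$. For $v\in(0,1)$ the sum therefore tends to $-2\bar\Phi(v,x,1)<0$ as $(s,x')\to(0,-x)$. So $\Xi(v,x)$ does not vanish. For $\beta=2$, the first chaos kernel of $\Xi'(v)$ is $\Phi''(0)\sum_jh(j-v)h(j-v+s)$, which is positive for small $s$. \qed

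\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{sec6}

\subsection{Proof of Theorem \ref{T2}}

By \eqref{Sb} the sequence $\chi^n_t$ is tight. In view of Theorem \ref{T1}, we only have to prove that $\chi^n_t\stab\chi_t$ when $p>\beta/2$.

The jumps of size at most $\eps$, together with their compensator, contribute at most $K\eps^{p-\beta/2}$ in $L^1$, both to $\chi^n_t$ and to $\chi_t$. Let $T_1<T_2<\cdots$ be the times of the larger jumps. Their intensity is bounded, so the law of $(T_1,\dots,T_l)$ on $\{T_l\le t\}$ is absolutely continuous. It remains so after weighting with any bounded $\f$-measurable variable. By the Riemann--Lebesgue lemma, $(\{nT_1\},\dots,\{nT_l\})$ converges stably on this event to a vector of independent uniform variables; compare \cite[Lemma 5.1]{BLP}. The function $\Lambda$ is continuous and integrable on $[0,1)$, and
\[
\int_0^tc_s\Lambda(\{ns\})\,ds\to\int_0^tc_s\,ds\int_0^1\Lambda(v)\,dv .
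\]
This proves the convergence for the jumps larger than $\eps$. We conclude by letting $\eps\to0$. \qed

\subsection{Proof of Theorem \ref{T3}}

Here $1<\gamma<3/2$, and so $q>2\beta/3>p$. Let $\mathcal N$ be the jump measure of $(NL_{s/n})_{s\in\R}$. It is a Poisson process with intensity $ds\,\nu(dx)$. The variable $Y_i=n^H\Delta^n_{i,k}X$ is the integral of $h(i-\cdot)$ with respect to this rescaled process, and $\E[\cos uY_i]=e^{-w_i|u|^\beta}$ with $w(1)\le w_i\le\bar w$. Put $T=n^{1/(2\gamma-1)}$ and $x_0=T^{1/q}$, so that $\sqrt n=o(T)$ and $T=o(n)$. Suppose, contrary to the claim, that
\begin{equation}\label{contra}
\sum_{i=k}^n|Y_i|^p-\mathcal C_n=o_\P(T).
\end{equation}

\emph{Step 1: Adding two jumps.} Fix $\delta\in(0,1/2)$. Let $\mathcal B$ be the set of pairs $(s_1,x_1),(s_2,x_2)$ with
\[
0\le s_1\le n/2,\qquad 0<s_2-s_1\le\delta^2T,\qquad \{s_l\}\le1/2,\qquad x_0\le x_l\le(1+\delta)x_0\quad(l=1,2).
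\]
Its measure $|\mathcal B|$ under the product intensity is of order $nT^{1-2\gamma}=1$. Choose a pair from the normalised measure on $\mathcal B$, independently of $\mathcal N$. For $\eps\in\{-1,1\}^2$ let $\mathcal N^\eps$ be $\mathcal N$ with the points $(s_1,\eps_1x_1)$ and $(s_2,\eps_2x_2)$ added.

By the multivariate Mecke formula \cite[Theorem 4.4]{LP}, the law of $\mathcal N^\eps$ has density $\Pi_\eps/|\mathcal B|$ with respect to the law of $\mathcal N$, where $\Pi_\eps$ counts the pairs of this type in $\mathcal N$. The same formula gives
\[
\E[\Pi_\eps^2]\le|\mathcal B|^2+|\mathcal B|+KnT^{2-3\gamma}\le K .
\]
The densities are thus bounded in $L^2$, so \eqref{contra} also holds under each $\mathcal N^\eps$. We multiply by $\eps_1\eps_2$ and sum over $\eps$. Both parts of $\mathcal C_n$ cancel. With $a_i=x_1h(i-s_1)$ and $b_i=x_2h(i-s_2)$, we obtain $\sum_iD_i=o_\P(T)$, where by \eqref{four}
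\[
D_i=\sum_\eps\eps_1\eps_2|Y_i+\eps_1a_i+\eps_2b_i|^p=4\int\cos(uY_i)\sin(ua_i)\sin(ub_i)\,\nu_p(du).
\]

\emph{Step 2: An upper bound.} Let $D'_i$ be the conditional expectation of $D_i$ given the pair and the points of $\mathcal N$ up to time $i-1$. The variable $D_i$ is a $p$-H\"older function of $Y_i$ with constant $4$, and $2p<\beta$. So the martingale differences $D_i-D'_i$ are bounded in $L^2$, and their sum is $O_\P(\sqrt n)$. Hence $D'=\sum_iD'_i=o_\P(T)$.

Since $\{s_l\}\le1/2$, we have $|h(i-s_l)|\le K(i-s_l)^{-1/q}$ for $i>s_l$. As $q<2$, it follows that
\begin{equation}\label{sin}
\sum_i\big(\sin^2(ua_i)+\sin^2(ub_i)\big)\le K|ux_0|^q=K|u|^qT .
\end{equation}
The conditional expectation of $\cos(uY_i)$ is at most $e^{-w(1)|u|^\beta}$ in modulus. Since $q>p$, we get $|D'|\le KT$. Bounded convergence now gives $\E[D']=o(T)$.

\emph{Step 3: A lower bound.} Using $2yy'\ge y^2-(y-y')^2$, we see that the expectation of $D'$ given the pair is at least
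\[
2\sum_i\int e^{-\bar w|u|^\beta}\sin^2(ua_i)\,\nu_p(du)-2\sum_i\int e^{-w(1)|u|^\beta}(\sin ua_i-\sin ub_i)^2\,\nu_p(du).
\]
For $T\le i-s_1\le2T$, Lemma \ref{ker} shows that $|a_i|$ lies between two positive constants. For large $n$ the first term is therefore at least $c_0T$, with $c_0>0$ independent of $\delta$.

For $i-s_1\ge\delta T$ and large $n$, the mean value theorem gives $|a_i-b_i|\le K\delta x_0(i-s_1)^{-1/q}$. There are at most $\delta T+1$ other indices $i>s_1$, and \eqref{sin} applies to them as well. So the second term is at most
\[
KT\int e^{-w(1)|u|^\beta}\big(\delta^q|u|^q+\delta\wedge|u|^q\big)\,\nu_p(du),
\]
with $K$ independent of $\delta$. The integral tends to zero with $\delta$, by dominated convergence. For small $\delta$ we conclude that $\E[D']\ge c_0T/2$ for all large $n$, which contradicts Step 2. \qed

\end{document}
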